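\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Linear sections and the exponent of matrix multiplication]
{Linear sections of the cubic trace form\\ and the exponent of matrix multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\uR}{\underline{\mathbf{R}}}
\newcommand{\aR}{\widetilde{\mathbf{R}}}
\newcommand{\M}[1]{M_{\langle #1\rangle}}
\newcommand{\sM}[1]{sM_{\langle #1\rangle}}
\newcommand{\sMo}[1]{sM^{0}_{\langle #1\rangle}}
\newcommand{\fs}{\mathfrak{s}}

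\begin{document}

\begin{abstract}
Chiantini, Hauenstein, Ikenmeyer, Landsberg and Ottaviani showed that, on four specific spaces of $n\times n$ matrices, the rank of the cubic $\tr(A^3)$ grows with the exponent $\omega$ of matrix multiplication. We prove this for every linear space of matrices, or of symmetric matrices, whose dimension exceeds half the ambient dimension by $n^{2-o(1)}$. No weaker condition on the dimension suffices. More precisely, in every dimension we determine the least asymptotic rank of a linear section up to an absolute constant factor, and the least Waring rank up to a factor $n^{o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

Multiplying two complex $n\times n$ matrices takes $n^{\omega+o(1)}$ arithmetic operations, for a constant $\omega\ge2$ called the \emph{exponent of matrix multiplication}. For decades the best upper bounds stayed close to the estimate $\omega<2.38$ of \cite{CW}. A recent preprint \cite{OpenAI}, explained in \cite{Li}, gives
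$$\omega\le 9/4.$$
Our results do not depend on the value of $\omega$. We use $\omega<2.38$ only to evaluate numerical constants.

For a tensor $t$ of order three, let $\R(t)$ be its \emph{rank}, $\uR(t)$ its \emph{border rank}, and $\aR(t)=\lim_N\R(t^{\otimes N})^{1/N}$ its \emph{asymptotic rank}, where $t^{\otimes N}$ is the Kronecker power. Let $\Mat_n$ be the space of complex $n\times n$ matrices and $\Sym_n$ the subspace of symmetric matrices. The matrix multiplication tensor is the trilinear form $\M n(A,B,C)=\tr(ABC)$ on $\Mat_n$. By work of Strassen and Bini (see \cite[Ch.~15]{BCS}),
$$\aR(t)\le\uR(t)\le\R(t),\qquad \aR(\M n)=n^\omega,\qquad \R(\M n)=n^{\omega+o(1)}.$$
Sch\"onhage \cite{Sch} proved that $\uR(\bigoplus_k\M{u_k})\ge\sum_ku_k^\omega$. Applied to Kronecker powers, this gives
\begin{equation}\label{eq:tau}
\aR\Big(\bigoplus_k\M{u_k}\Big)\ge\sum_ku_k^\omega .
\end{equation}

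A cubic form $P$ is the same thing as a symmetric tensor. It also has a \emph{Waring rank} $\R_s(P)$, the least number of cubes of linear forms with sum $P$, and a \emph{border Waring rank} $\uR_s(P)$. Each of $\R(P)$, $\uR(P)$ and $\uR_s(P)$ lies between $\aR(P)$ and $\R_s(P)$. We study the following cubics:
\begin{itemize}
\item $\sM n(A)=\tr(A^3)$ on $\Mat_n$, with tensor $\frac12[\tr(ABC)+\tr(ACB)]$;
\item $sM_L$, the section of $\sM n$ by a linear subspace $L\subset\Mat_n$;
\item $\sMo n$, the section by the space of traceless matrices.
\end{itemize}

Chiantini, Hauenstein, Ikenmeyer, Landsberg and Ottaviani \cite[Thm.~1.1]{CHILO} proved that $\liminf_n\log_n\rho(sM_L)=\omega$ for $\rho\in\{\R,\uR,\R_s,\uR_s\}$ and for four choices of $L$. These are $\Mat_n$, $\Sym_n$, the traceless symmetric matrices, and the symmetric matrices with zero diagonal. Their upper bounds are
\begin{equation}\label{eq:four}
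\R_s(\sM n)\le4\R(\M n),\qquad \uR_s(\sM n)\le4\uR(\M n)
\end{equation}
\cite[Lemma~1.2]{CHILO}, and their lower bounds come from explicit block matrices in $L$. Later, Seynnaeve \cite{Sey} examined other cubics on $\Mat_n$ by means of plethysm, and Lim and Ye \cite{LY} found the exponent $\omega$ in other structured products, including Lie and Jordan products.

The closest general result we know concerns partial matrix multiplication. Extending work of Sch\"onhage \cite{Sch} and Vrana \cite{Vr}, Li \cite[\S2.2]{Li} showed that any $t$ of the terms of $\M n$, with arbitrary nonzero weights, form a tensor of asymptotic rank at least $t^{\omega/3}$. This applies to spaces defined by a pattern of zero entries.

We assume nothing about $L$ except its dimension. Throughout, $J=J_n$ denotes either $\Mat_n$ or $\Sym_n$. Our main result says exactly which dimensions force the exponent $\omega$.

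\begin{theorem}\label{thm:main}
Let $0\le d_n\le\dim J_n$ be integers. The following are equivalent.
\begin{enumerate}
\item For every sequence of subspaces $L_n\subset J_n$ with $\dim L_n=d_n$,
\begin{align*}
\omega&=\lim_n\log_n\R(sM_{L_n})=\lim_n\log_n\uR(sM_{L_n})\\
&=\lim_n\log_n\R_s(sM_{L_n})=\lim_n\log_n\uR_s(sM_{L_n}).
\end{align*}
\item For every $\eta>0$ and all large $n$, $\ d_n\ge\frac12\dim J_n+n^{2-\eta}$.
\end{enumerate}
\end{theorem}

The four spaces of \cite{CHILO} have codimension at most $n$ in $J_n$, so they are special cases. Theorem~\ref{thm:main} follows from an estimate that holds in every dimension. Put
$$\iota(\Mat_n)=\lfloor n^2/2\rfloor+\lfloor n/2\rfloor,\qquad
\iota(\Sym_n)=\lfloor n^2/4\rfloor+\lfloor n/2\rfloor,$$
and
$$\Phi(n,e)=e\cdot\max\{1,e/n\}^{\omega-2}.$$

\begin{theorem}\label{thm:range}
There is a subspace $L\subset J$ of dimension $d$ with $sM_L=0$ if and only if $d\le\iota(J)$. For $1\le e\le\dim J-\iota(J)$,
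$$\tfrac1{24}\,\Phi(n,e)\ \le\min_{\substack{L\subset J\\ \dim L=\iota(J)+e}}\aR(sM_L)\ \le\ 420\,\Phi(n,e).$$
For each of $\R,\uR,\R_s,\uR_s$, the corresponding minimum is $\Phi(n,e)\,n^{o(1)}$, uniformly in $e$.
\end{theorem}

Thus for $e=n^{\delta+o(1)}$ the least possible exponent is $\delta$ when $0\le\delta\le1$, and $1+(\delta-1)(\omega-1)$ when $1\le\delta\le2$. A count of terms does not give this bound. In the second range the extremal spaces are block triangular with blocks of size $b\asymp e/n$. They have $t\asymp nb^2$ terms, and $t^{\omega/3}$ is smaller than $\Phi$ by a factor of order $(n/b)^{1-\omega/3}$.

\subsection{Explicit bounds and restrictions}

For large subspaces the comparison with matrix multiplication holds up to constant factors.

\begin{theorem}\label{thm:const}
\mbox{ }
\begin{enumerate}
\item $\M{n-1}$ is a restriction of $\sM n\oplus\sM n$. Hence, for $\rho\in\{\R,\uR,\aR\}$,
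$$\tfrac12\rho(\M{n-1})\le\rho(\sM n)\le2\rho(\M n).$$
\item Let $\epsilon>0$ and $n\ge18/\epsilon$, and let $L\subset J$ satisfy $\dim L\ge(\frac12+\epsilon)\dim J$. Then $\M{\lfloor\epsilon n/18\rfloor}$ is a restriction of $sM_L$, and
$$(\epsilon/37)^3\,\R(\M n)\le\R(sM_L)\le\R_s(sM_L)\le4\R(\M n).$$
The same inequalities hold for the border ranks.
\end{enumerate}
\end{theorem}

By (1), a single value of $n$ gives $(n-1)^\omega\le2\uR_s(\sM n)$. The embedding in \cite{CHILO} gives $\lfloor n/3\rfloor^\omega\le\uR_s(\sM n)$. We do not determine the best constants in Theorems~\ref{thm:range} and~\ref{thm:const}, even for $L=\Mat_n$.

The results on sections rest on the following theorem of linear algebra.

\begin{theorem}\label{thm:str}
\mbox{ }
\begin{enumerate}
\item Let $L\subset J$ have dimension $\iota(J)+e$ with $e\ge1$. There is a possibly empty list of integers $b_1,\dots,b_s\ge2$ with
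$$\sum_kb_k\le n,\qquad\sum_kb_k(b_k-1)\ge\frac{e-2n}3,$$
such that $\bigoplus_k\sMo{b_k}$ is a specialization of $sM_L$.
\item The largest dimension of a subspace $L\subset J$ with $sM_L=0$ is $\iota(J)$.
\item If $b$ is even and $sb\le n/2$, there is a subspace $L\subset J$ of dimension $\iota(J)+s\binom b2$ such that $sM_L$ is a specialization of $(\sM b)^{\oplus s}$.
\end{enumerate}
\end{theorem}

We prove (1) by studying the leading terms of $L$ in a general basis, as in the theory of generic initial ideals \cite{Gal}. Part (2) is an analogue of Gerstenhaber's bound for spaces of nilpotent matrices \cite{Ger}. Passing to subspaces fixed by a torus or a Borel subgroup is a familiar device. It was used for nilpotent spaces by Draisma, Kraft and Kuttler \cite{DKK}, and for restrictions of $\M n$ by Landsberg and Micha{\l}ek \cite{LM}. By itself it yields degenerations, whereas (1) involves no limit.

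In \S\ref{sec:sM} we prove Theorem~\ref{thm:const}(1) and deduce the other rank bounds from Theorem~\ref{thm:str}. That theorem is proved for $\Mat_n$ in \S\ref{sec:mat} and for $\Sym_n$ in \S\ref{sec:sym}. In \S\ref{sec:M} we find the corresponding threshold for $\M n$ restricted to three unrelated subspaces.

\subsection*{Notation and conventions}
A \emph{restriction} of a trilinear form $t$ is a form $t(\phi_1x,\phi_2y,\phi_3z)$ with the $\phi_i$ linear. A \emph{specialization} of a cubic $P$ is a cubic $P\circ\phi$ with $\phi$ linear. Restriction does not increase $\R$, $\uR$ or $\aR$, and specialization increases none of the five ranks. The symbol $\oplus$ denotes a sum in disjoint variables. Nonzero scalars in front of the summands can be absorbed into the variables. Each of the five ranks satisfies $\rho(t^{\oplus s})\le s\rho(t)$. We write $E_{ij}$ for the matrix units and $[i,j]=\{i,i+1,\dots,j\}$.

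\section{The polynomials $\sM n$ and $\sMo n$}\label{sec:sM}

We first show that two copies of $\sM n$ suffice to undo the symmetrization.

\begin{proof}[Proof of Theorem~\ref{thm:const}(1)]
For any invertible $U$, the terms $\tr(ACB)$ cancel in
$$\sM n(A,B,C)-\sM n(AU,U^{-1}B,U^{-1}CU)=\tfrac12\tr\big(AB(C-U^{-1}CU)\big).$$
Let $U$ be the cyclic shift. The matrices $C-U^{-1}CU$ are then exactly those whose entries sum to zero along each of the $n$ cyclic diagonals. Each cyclic diagonal meets the last row once. So the upper left $(n-1)\times(n-1)$ block of $C-U^{-1}CU$ can be prescribed freely, with $C$ depending linearly on it. Taking $A$ and $B$ supported in that block gives $\M{n-1}$. The upper bound holds because $\sM n$ is a sum of two restrictions of $\M n$.
\end{proof}

\begin{lemma}\label{lem:traceless}
For $b\ge3$, the tensor $\M{\lfloor b/3\rfloor}$ is a restriction of $\sMo b$, and $\M{b-3}$ is a restriction of $\sMo b\oplus\sMo b$.
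\end{lemma}

\begin{proof}
The first claim uses the embedding of \cite[\S2]{CHILO}. Choose three disjoint sets of $\lfloor b/3\rfloor$ indices and place $A,B,C$ in the blocks $(1,2)$, $(2,3)$, $(3,1)$. These matrices are traceless, and $AC=0$.

For the second claim, let $\alpha,\beta$ be the roots of $z^2+z+\frac13$. Then $\alpha+\beta=-1$ and $\alpha^3+\beta^3=0$. For $X\in\Mat_{b-2}$, the matrix $\operatorname{diag}(X,\alpha\tr X,\beta\tr X)$ is traceless and its cube has trace $\tr(X^3)$. So $\sM{b-2}$ is a specialization of $\sMo b$, and Theorem~\ref{thm:const}(1) applies.
\end{proof}

\subsection{Ranks of linear sections}
In this subsection we assume Theorem~\ref{thm:str}.

\begin{proof}[Proof of Theorem~\ref{thm:range}]
The first assertion is Theorem~\ref{thm:str}(2). Write $\Phi=\Phi(n,e)$.

\emph{Lower bound.} Let $\dim L=\iota(J)+e$. The cubic $sM_L$ vanishes on the kernel of its flattening $L\to L^*\otimes L^*$, so that kernel has dimension at most $\iota(J)$. The flattening therefore has rank at least $e$. Flattening ranks are multiplicative under Kronecker products, so $\aR(sM_L)\ge e$. This settles the case $e\le34n$, where $\Phi\le34^{\omega-2}e<4e$.

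Suppose $e>34n$. Take the $b_k$ from Theorem~\ref{thm:str}(1) and put $u_k=\max\{b_k-3,0\}$. Since $b_k(b_k-1)\le u_k^2+5b_k$, we have
$$\sum_ku_k\le n,\qquad\sum_ku_k^2\ge\frac{e-17n}3>\frac e6.$$
By Lemma~\ref{lem:traceless}, $\bigoplus_k\M{u_k}$ is a restriction of $sM_L\oplus sM_L$. Now \eqref{eq:tau} and H\"older's inequality give
$$2\aR(sM_L)\ge\sum_ku_k^\omega\ge\frac{(\sum_ku_k^2)^{\omega-1}}{(\sum_ku_k)^{\omega-2}}\ge6^{1-\omega}\Phi>\frac\Phi{12}.$$

\emph{Upper bound.} We find a subspace $L$ of dimension at least $\iota(J)+e$ such that $sM_L$ is a specialization of $(\sM b)^{\oplus s}$, where
\begin{equation}\label{eq:sb}
sb^2\le48e,\qquad b\le48\max\{1,e/n\},\qquad b\le n.
\end{equation}
Every subspace of $L$ inherits this property, so the dimension can then be made exact.

If $e\le n/4$, apply Theorem~\ref{thm:str}(3) with $b=2$ and $s=e$. Otherwise let $b_0$ be the least even integer with $b_0\ge16e/n$. Then $b_0<24e/n$. If $b_0\le n/2$, apply Theorem~\ref{thm:str}(3) with $b=b_0$ and $s=\lfloor n/(2b)\rfloor\ge n/(4b)$. Here $s\binom b2\ge nb/16\ge e$ and $sb^2\le nb/2<12e$. If $b_0>n/2$, then $n^2<48e$, and we take $L=J$, $s=1$, $b=n$.

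By \eqref{eq:sb}, $sb^\omega\le48^{\omega-1}\Phi<210\,\Phi$. Hence $\aR(sM_L)\le2sb^\omega\le420\,\Phi$. By \eqref{eq:four}, for each $\epsilon>0$,
$$\R_s(sM_L)\le4s\R(\M b)=O_\epsilon(sb^{\omega+\epsilon})=O_\epsilon(n^\epsilon\Phi).$$
All the ranks lie between $\aR$ and $\R_s$, so the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $e_n=d_n-\iota(J_n)=d_n-\frac12\dim J_n+O(n)$. If (2) holds, then $e_n=n^{2-o(1)}$. The four ranks are at least $n^{\omega-o(1)}$ by Theorem~\ref{thm:range} and at most $n^{\omega+o(1)}$ by \eqref{eq:four}.

If (2) fails, there is $\eta\in(0,1)$ with $e_n\le2n^{2-\eta}$ for infinitely many $n$. For those $n$, Theorem~\ref{thm:range} provides $L_n$ of dimension $d_n$ with $\R_s(sM_{L_n})\le n^{\omega-\eta(\omega-1)+o(1)}$. Then all four equalities in (1) fail.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}(2)]
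We have $\iota(J)\le\frac12\dim J+\frac n2$ and $\dim J\ge n^2/2$. Hence $e=\dim L-\iota(J)\ge(\epsilon n^2-n)/2$. In Theorem~\ref{thm:str}(1) we get $\sum_kb_k(b_k-1)\ge n(\epsilon n-5)/6>0$. As $\sum_kb_k\le n$, some $b_k$ exceeds $\epsilon n/6$. By Lemma~\ref{lem:traceless}, $\M u$ is a restriction of $sM_L$ for $u=\lfloor\epsilon n/18\rfloor\ge\epsilon n/36$. Block multiplication writes $\M n$ as a sum of $\lceil n/u\rceil^3\le(37/\epsilon)^3$ restrictions of $\M u$. This gives the lower bounds, and \eqref{eq:four} gives the upper bounds.
\end{proof}

\section{The polynomials $sM_L$ for $L\subset\Mat_n$}\label{sec:mat}

In this section $J=\Mat_n$, and $G=GL_n$ acts on $J$ by conjugation. Fix real numbers $w_1>\dots>w_n$ that are linearly independent over $\mathbb Q$. Give the position $(i,j)$ the \emph{weight} $w_i-w_j$. Let $J^\lambda$ consist of the matrices in $J$ supported on positions of weight $\lambda$, and define $J^{\ge\lambda}$, $J^{>\lambda}$ and $J^{\le\lambda}$ likewise. Then $J^0$ consists of the diagonal matrices in $J$, and $J^{>0}$ of the strictly upper triangular ones. For $\lambda\ne0$ we have $\dim J^\lambda\le1$.

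For a subspace $L\subset J$, let $L^\lambda\subset J^\lambda$ be the projection of $L\cap J^{\ge\lambda}$. The space $\gr L=\bigoplus_\lambda L^\lambda$ has the same dimension as $L$. For $i<j$, we call the position $(i,j)$ and the interval $[i,j]$ \emph{leading} if $L^{w_i-w_j}\ne0$.

Let $\Omega\subset G$ be the set of $g$ at which all the functions $\dim(gLg^{-1}\cap J^{\ge\lambda})$ attain their minima. There are finitely many such functions, they are upper semicontinuous, and $G$ is irreducible. So $\Omega$ is Zariski open and dense. The spaces $gLg^{-1}$ with $g\in\Omega$ all have the same leading positions. We say that $L$ is in \emph{general position} if $1\in\Omega$. This can be arranged by conjugating $L$, which changes $sM_L$ only by a linear isomorphism.

In general position, one leading entry forces a whole diagonal block.

\begin{lemma}\label{lem:blocks}
Let $L$ be in general position, and let $I_1,\dots,I_s$ be pairwise disjoint leading intervals. Then $\bigoplus_k\sMo{|I_k|}$ is a specialization of $sM_L$.
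\end{lemma}

\begin{proof}
Partition $[1,n]$ into the $I_k$ and singletons. Let $N\subset J$ be the space of strictly block upper triangular matrices for this partition. Let $\fs_k$ be the space of traceless matrices supported on $I_k\times I_k$. Put
$$P=N\oplus\fs_1\oplus\dots\oplus\fs_s,$$
and let $\pi:P\to\bigoplus_k\fs_k$ be the projection. Note that $J^{>0}\subset P$. If $\pi(A)=(X_1,\dots,X_s)$, then block triangularity gives
\begin{equation}\label{eq:blocktrace}
\tr(A^3)=\sum_k\tr(X_k^3).
\end{equation}
So it suffices to show that $W=\pi(L\cap P)$ equals $\bigoplus_k\fs_k$. A linear right inverse of $\pi|_{L\cap P}$ is then the required specialization.

The block diagonal subgroup $K=\prod_kGL_{|I_k|}$ of $G$ preserves $N$ and each $\fs_k$, and it acts irreducibly on each $\fs_k$. The set $K\cap\Omega$ is open in $K$ and contains $1$, so it is dense in $K$.

Write $I_k=[i_k,j_k]$ and $\lambda_k=w_{i_k}-w_{j_k}$. Number the intervals so that $\lambda_1<\dots<\lambda_s$, and let $F_k\in\fs_k$ span $J^{\lambda_k}$. Fix $k$ and $h\in K\cap\Omega$. Since $I_k$ is leading for $hLh^{-1}$, that space contains a matrix
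$$A\in F_k+J^{>\lambda_k}\subset P.$$
Every position in $I_l\times I_l$ has weight at most $\lambda_l$. Hence $\pi(A)\in F_k+\bigoplus_{l>k}\fs_l$. Since $h^{-1}Ah\in L\cap P$ and $\pi$ is $K$-equivariant,
$$h^{-1}F_kh\in W+\bigoplus_{l>k}\fs_l.$$
This is a closed condition on $h$, so it holds for all $h\in K$. By irreducibility, $\fs_k\subset W+\bigoplus_{l>k}\fs_l$. Descending induction on $k$ gives $\fs_k\subset W$ for every $k$.
\end{proof}

The intervals are chosen by a covering argument of Vitali type.

\begin{lemma}\label{lem:greedy}
Let $\mathcal I$ be a finite set of intervals of integers, each with at least two elements. Then $\mathcal I$ has pairwise disjoint members whose sizes $b_k$ satisfy $\sum_kb_k(b_k-1)\ge\frac23|\mathcal I|$.
\end{lemma}

\begin{proof}
Select a largest interval, remove it together with all intervals that meet it, and repeat. An interval of size $b$ meets at most $b+t-1$ intervals of size $t$. So a step that selects an interval of size $b$ removes at most $\sum_{t=2}^b(b+t-1)=\frac32b(b-1)$ intervals.
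\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:str}(1) for $\Mat_n$]
Put $L$ in general position. Since $\dim J^{\le0}=\binom{n+1}2\le\iota(J)+1$, the number of leading intervals is
$$\dim(L\cap J^{>0})\ge\dim L-\dim J^{\le0}\ge e-1\ge\frac{e-2n}2.$$
Apply Lemmas~\ref{lem:greedy} and~\ref{lem:blocks}.
\end{proof}

\subsection{Extremal subspaces of $\Mat_n$}

We need two standard facts. The first is the directed form of Mantel's theorem \cite{BH}.

\begin{lemma}\label{lem:classical}
\mbox{ }
\begin{enumerate}
\item A digraph on $n$ vertices with no loops, no repeated arcs and no directed triangle has at most $\lfloor n^2/2\rfloor$ arcs. Pairs of opposite arcs are allowed.
\item If $c_1,\dots,c_r\ne0$ and $\sum_ic_ix_i^3$ vanishes on a subspace $H\subset\C^r$, then $\dim H\le r/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Without opposite arcs there are at most $\binom n2$ arcs. Suppose $(i,j)$ and $(j,i)$ are both arcs. For any other vertex $k$, at most one of $(j,k),(k,i)$ and at most one of $(i,k),(k,j)$ is an arc. Deleting $i$ and $j$ therefore removes at most $2n-2=\frac12(n^2-(n-2)^2)$ arcs, and we conclude by induction.

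(2) Polarizing gives $\sum_ic_ix_i^2y_i=0$ for $x,y\in H$. So the map $x\mapsto(c_ix_i^2)_i$, which has finite fibers, sends $H$ into a space of dimension $r-\dim H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:str}(2) and (3) for $\Mat_n$]
Suppose $sM_L=0$. We claim that the cubic also vanishes on $\gr L$. The trilinear form $\sM n$ is zero on $J^\lambda\times J^\mu\times J^\nu$ unless $\lambda+\mu+\nu=0$. In that case its value on $J^{\ge\lambda}\times J^{\ge\mu}\times J^{\ge\nu}$ depends only on the components of weights $\lambda,\mu,\nu$. This proves the claim. So we may assume that
\begin{equation}\label{eq:graded}
L=H\oplus\bigoplus_{\lambda\in\Lambda}J^\lambda,
\end{equation}
where $H\subset J^0$ and $\Lambda$ is a set of nonzero weights.

Let $\Gamma$ be the digraph whose arcs are the $(i,j)$ with $w_i-w_j\in\Lambda$. Its adjacency matrix lies in $L$, so $\Gamma$ has no directed triangle. By Lemma~\ref{lem:classical}, $|\Lambda|\le\lfloor n^2/2\rfloor$ and $\dim H\le\lfloor n/2\rfloor$. Hence $\dim L\le\iota(J)$.

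For the constructions, let $b$ be even and $r=n-sb\ge0$. Suppose $Z\subset J_r$ has dimension $\iota(J_r)$ and $sM_Z=0$. Let $L$ consist of the block upper triangular matrices with diagonal blocks $X_1,\dots,X_s\in\Mat_b$ and $X_0\in Z$. Then $sM_L=\sum_{k=1}^s\tr(X_k^3)$, and
\begin{equation}\label{eq:dimglue}
\dim L=\tfrac12(\dim J_n-sb^2-\dim J_r)+sb^2+\iota(J_r).
\end{equation}
The difference $\iota(J_n)-\frac12\dim J_n$ is $n/2$ for even $n$ and $n/2-1$ for odd $n$. As $r\equiv n\pmod2$, we get $\dim L=\iota(J_n)+s\binom b2$.

Now take $s=1$ and $b=2$, and impose $\tr X_1=0$. The cube of a traceless $2\times2$ matrix is traceless. So we obtain a space of dimension $\iota(J_n)$ on which the cubic vanishes. Induction from the zero spaces for $n=0,1$ proves (2). Thus $Z$ exists for every $r$, and (3) follows.
\end{proof}

\begin{remark}
For even $n$, the symplectic Lie algebra is another extremal space for Theorem~\ref{thm:str}(2). It has the same dimension as $\Sym_n$. So the results for $\Mat_n$ say nothing about subspaces of $\Sym_n$, and these need their own argument.
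\end{remark}

\section{The polynomials $sM_L$ for $L\subset\Sym_n$}\label{sec:sym}

Put $m=\lfloor n/2\rfloor$ and $i'=n+1-i$. The adjoint of a matrix $A$ for the symmetric bilinear form $\sum_ix_iy_{i'}$ is given by $(A^\dagger)_{ij}=A_{j'i'}$. Passing to an orthonormal basis conjugates the self-adjoint matrices onto $\Sym_n$. We may therefore take
$$J=\{A\mid A^\dagger=A\},\qquad G=\{g\mid g^\dagger g=1,\ \det g=1\}.$$
The group $G\cong SO_n$ is irreducible as a variety and acts on $J$ by conjugation. Its Lie algebra is $\mathfrak g=\{Y\mid Y^\dagger=-Y\}$.

Choose $w_1>\dots>w_n$ with $w_{i'}=-w_i$ and with $w_1,\dots,w_m$ linearly independent over $\mathbb Q$. For $i\ne j$, the only positions of weight $w_i-w_j$ are $(i,j)$ and $(j',i')$. Hence $J^{w_i-w_j}$ is the line spanned by $E_{ij}+E_{j'i'}$. We define $L^\lambda$, leading positions, $\Omega$ and general position as in \S\ref{sec:mat}. The positive weights correspond bijectively to the positions $(i,j)$ with $i<j\le i'$. Thus $\dim J^{>0}=\lfloor n^2/4\rfloor$, and
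\begin{equation}\label{eq:symhalf}
\dim J^{\le0}=\lfloor n^2/4\rfloor+\lceil n/2\rceil\le\iota(J)+1.
\end{equation}

\begin{lemma}\label{lem:symblocks}
Lemma~\ref{lem:blocks} holds for $L\subset J$ when the intervals $I_k$ lie in $[1,m]$.
\end{lemma}

\begin{proof}
Partition $[1,n]$ into the $I_k$, their mirror images $I_k'$, and singletons. Let $N$ consist of the matrices in $J$ that are strictly block upper triangular for this partition. Let $\fs_k$ consist of the matrices $X+X^\dagger$ with $X$ traceless and supported on $I_k\times I_k$. Embed $K=\prod_kGL_{|I_k|}$ in $G$ by placing $h_k$ on $I_k\times I_k$, the inverse of its adjoint on $I_k'\times I_k'$, and $1$ at the remaining diagonal positions.

As before, $J^{>0}\subset P=N\oplus\bigoplus_k\fs_k$. The group $K$ preserves each summand and acts on $\fs_k$ by conjugating $X$, hence irreducibly. The weights $\lambda_k$ are distinct, and $J^{\lambda_k}$ is a line in $\fs_k$. The positions in $I_k\times I_k$ and $I_k'\times I_k'$ have weight at most $\lambda_k$. The proof of Lemma~\ref{lem:blocks} therefore shows that $\pi(L\cap P)=\bigoplus_k\fs_k$. If $\pi(A)=(X_k+X_k^\dagger)_k$, then $\tr(A^3)=2\sum_k\tr(X_k^3)$, which replaces \eqref{eq:blocktrace}.
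\end{proof}

Leading positions $(i,j)$ with $j>m$ cannot be used directly. The next lemma shows that they force leading positions with $j\le m$.

\begin{lemma}\label{lem:cross}
Let $L$ be in general position, and let $(i,j)$ be leading with $i\le m<j\le i'$. Then $(i,c)$ is leading whenever $i<c\le m$ and $c\ne j'$.
\end{lemma}

\begin{proof}
Put $\lambda=w_i-w_j$ and $F=E_{ij}+E_{j'i'}$, and choose $A\in L\cap(F+J^{>\lambda})$. The matrix $Y=E_{jc}-E_{c'j'}$ lies in $\mathfrak g$ and has weight $w_j-w_c<0$.

For small $t$, the element $g_t=\exp(-tY)$ lies in $\Omega$. The spaces $g_tLg_t^{-1}\cap J^{\ge\lambda}$ then have constant dimension, so they form an analytic vector bundle. Choose a local section $A(t)$ with $A(0)=A$. Differentiating $g_t^{-1}A(t)g_t\in L$ at $t=0$ gives
$$[Y,A]+\dot A(0)\in L.$$
Since $\dot A(0)\in J^{\ge\lambda}$ and $\lambda>w_i-w_c$, this matrix lies in $J^{\ge w_i-w_c}$, and its component of weight $w_i-w_c$ is $[Y,F]$.

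Row $i$ of $Y$ is zero, and the only nonzero entry in row $i$ of $F$ is $F_{ij}$. So $[Y,F]_{ic}=-F_{ij}Y_{jc}$. Since $c\ne j'$, we have $Y_{jc}=1$. Hence $[Y,F]\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:str}(1) for $\Sym_n$]
Put $L$ in general position. For $i\le m$, let $a_i$ count the leading positions $(i,j)$ with $j\le m$, and let $c_i$ count those with $m<j\le i'$. We always have $c_i\le i'-m\le m-i+2$. If $c_i>0$, then $a_i\ge m-i-1$ by Lemma~\ref{lem:cross}. So $c_i\le a_i+3$ in all cases. By \eqref{eq:symhalf},
$$e-1\le\dim(L\cap J^{>0})=\sum_i(a_i+c_i)\le2\sum_ia_i+3m.$$
Since $3m+1\le2n$, at least $(e-2n)/2$ leading intervals lie in $[1,m]$. Apply Lemmas~\ref{lem:greedy} and~\ref{lem:symblocks}.
\end{proof}

\subsection{Extremal subspaces of $\Sym_n$}

\begin{proof}[Proof of Theorem~\ref{thm:str}(2) and (3) for $\Sym_n$]
Suppose $sM_L=0$. As in \S\ref{sec:mat}, we may assume that $L$ has the form \eqref{eq:graded}. The adjacency matrix of $\Gamma$ again lies in $L$, so $\Gamma$ has at most $\lfloor n^2/2\rfloor=2\lfloor n^2/4\rfloor$ arcs.

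The elements of $\Lambda$ correspond to the orbits of the involution $(i,j)\mapsto(j',i')$ on the arcs. The fixed arcs are those of the form $(i,i')$. Let $p$ be the number of $i\le m$ for which both $(i,i')$ and $(i',i)$ are arcs. There are at most $m+p$ fixed arcs, so
$$2|\Lambda|\le2\lfloor n^2/4\rfloor+m+p.$$
For each of these $p$ indices and each $X\in H$, we have $0=\sM n(X,E_{ii'},E_{i'i})=X_{ii}$. Lemma~\ref{lem:classical}(2), applied to the remaining free diagonal coordinates, gives $2\dim H\le\lceil n/2\rceil-p$. Adding the two bounds yields $2\dim L\le2\lfloor n^2/4\rfloor+n$. Hence $\dim L\le\iota(J)$.

For the constructions, let $r=n-2sb\ge0$. Suppose $Z\subset J_r$ has dimension $\iota(J_r)$ and $sM_Z=0$. Let $L$ consist of the block upper triangular matrices in $J_n$ with diagonal blocks
$$X_1,\dots,X_s,\ X_0,\ X_s^\dagger,\dots,X_1^\dagger\qquad(X_1,\dots,X_s\in\Mat_b,\ X_0\in Z).$$
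Then $sM_L=2\sum_{k=1}^s\tr(X_k^3)$. Transposition preserves $J_n$ and exchanges its parts above and below the diagonal blocks, so \eqref{eq:dimglue} holds. The difference $\iota(J_n)-\frac12\dim J_n$ is now $n/4$ for even $n$ and $(n-3)/4$ for odd $n$. Again $\dim L=\iota(J_n)+s\binom b2$.

Taking $s=1$, $b=2$ and $\tr X_1=0$ reduces the existence claim in (2) from $n$ to $n-4$. For $n=0,1$, take the zero space. For $n=2$, take the matrices in $J$ with zero diagonal. For $n=3$, take the upper triangular matrices in $J$ with diagonal $(a,-2^{1/3}a,a)$. These spaces have the required dimensions $0,0,2,3$. This proves (2), and (3) follows as before.
\end{proof}

\begin{remark}
Unless $\omega=2$, it is not enough in Theorem~\ref{thm:main} to assume that $sM_L$ is a smooth cubic in $n^{2-o(1)}$ variables. Ruzsa and Szemer\'edi \cite{RS} constructed graphs with $n$ vertices and $n^{2-o(1)}$ edges in which every edge lies in exactly one triangle. Let $L$ be spanned by the adjacency matrices of these triangles. Then $sM_L=6\sum_ix_i^3$, whose Waring rank is $\dim L=n^{2-o(1)}$.
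\end{remark}

\section{The tensor $\M n$}\label{sec:M}

The three arguments of $\M n$ can be confined to three different subspaces. In place of Lemma~\ref{lem:classical}(1) we then use a theorem of Bondy, Shen, Thomass\'e and Thomassen \cite{BSTT}. It says that a tripartite graph contains a triangle if the edge densities $\alpha_1,\alpha_2,\alpha_3$ between its three pairs of parts satisfy
\begin{equation}\label{eq:bstt}
\alpha_1\alpha_2+\alpha_3>1,\qquad\alpha_2\alpha_3+\alpha_1>1,\qquad\alpha_3\alpha_1+\alpha_2>1.
\end{equation}

\begin{proposition}
Fix $\alpha_1,\alpha_2,\alpha_3\in[0,1]$, and consider sequences of subspaces $L_1,L_2,L_3\subset\Mat_n$ with $\dim L_i=(\alpha_i+o(1))n^2$. If \eqref{eq:bstt} holds, the restriction of $\M n$ to $L_1\times L_2\times L_3$ always has rank and border rank $n^{\omega+o(1)}$. Otherwise it is zero for some such sequence.
\end{proposition}

\begin{proof}
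Assume \eqref{eq:bstt}. Only the lower bound on border rank needs proof. The group $GL_n^3$ preserves $\M n$, acting by $(g_1Ag_2^{-1},g_2Bg_3^{-1},g_3Cg_1^{-1})$. The border rank of the restriction is lower semicontinuous on the product of the three Grassmannians. Apply Borel's fixed point theorem to the orbit closure of $(L_1,L_2,L_3)$. We may then assume that each $L_i$ is stable under left and right multiplication by invertible upper triangular matrices. So $L_i$ is spanned by the $E_{ab}$ with $(a,b)$ in a set $S_i$ that is closed under decreasing $a$ and increasing $b$.

Let $t=\lfloor\eta n\rfloor$ and $S_i^*=\{(a,b)\in[1,n]^2\mid(a+t,b)\in S_i\}$. Then $|S_i^*|\ge|S_i|-tn$. For a small fixed $\eta>0$ and large $n$, the densities of the $S_i^*$ satisfy \eqref{eq:bstt}. Hence there are $a,b,c$ with $(a,b)\in S_1^*$, $(b,c)\in S_2^*$ and $(c,a)\in S_3^*$. It follows that $[a,a+t]\times[b,b+t]\subset S_1$, and likewise cyclically. So $\M{t+1}$ is a restriction, and the border rank is at least $(\eta n)^\omega$.

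If \eqref{eq:bstt} fails, we may assume by cyclic symmetry that $\alpha_1\alpha_2+\alpha_3\le1$. Let $L_1$ consist of the matrices supported in the first $\lfloor\alpha_1n\rfloor$ rows, and $L_2$ of those supported in the first $\lfloor\alpha_2n\rfloor$ columns. Their products span a space of dimension at most $\alpha_1\alpha_2n^2$. Choose $L_3$ in its annihilator for the trace pairing.
\end{proof}

For three subspaces of equal dimension, the critical fraction of $n^2$ is therefore $(\sqrt5-1)/2$, compared with $1/2$ for the polynomial $\sM n$.

\begin{thebibliography}{99}

\bibitem{BSTT} A.~Bondy, J.~Shen, S.~Thomass\'e and C.~Thomassen, \emph{Density conditions for triangles in multipartite graphs}, Combinatorica \textbf{26} (2006), 121--131.

\bibitem{BH} W.~G.~Brown and F.~Harary, \emph{Extremal digraphs}, in: Combinatorial Theory and its Applications I, North-Holland, 1970, 135--198.

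\bibitem{BCS} P.~B\"urgisser, M.~Clausen and M.~A.~Shokrollahi, \emph{Algebraic Complexity Theory}, Springer, 1997.

\bibitem{CHILO} L.~Chiantini, J.~D.~Hauenstein, C.~Ikenmeyer, J.~M.~Landsberg and G.~Ottaviani, \emph{Polynomials and the exponent of matrix multiplication}, Bull. Lond. Math. Soc. \textbf{50} (2018), 369--389; arXiv:1706.05074.

\bibitem{CW} D.~Coppersmith and S.~Winograd, \emph{Matrix multiplication via arithmetic progressions}, J. Symbolic Comput. \textbf{9} (1990), 251--280.

\bibitem{DKK} J.~Draisma, H.~Kraft and J.~Kuttler, \emph{Nilpotent subspaces of maximal dimension in semi-simple Lie algebras}, Compos. Math. \textbf{142} (2006), 464--476.

\bibitem{Gal} A.~Galligo, \emph{\`A propos du th\'eor\`eme de pr\'eparation de Weierstrass}, Lecture Notes in Math. \textbf{409}, Springer, 1974, 543--579.

\bibitem{Ger} M.~Gerstenhaber, \emph{On nilalgebras and linear varieties of nilpotent matrices I}, Amer. J. Math. \textbf{80} (1958), 614--622.

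\bibitem{LM} J.~M.~Landsberg and M.~Micha{\l}ek, \emph{On the geometry of border rank decompositions for matrix multiplication and other tensors with symmetry}, SIAM J. Appl. Algebra Geom. \textbf{1} (2017), 2--19.

\bibitem{Li} B.~Li, \emph{Semidirect sums of tensors and the matrix multiplication exponent}, arXiv:2611.04175, 2026.

\bibitem{LY} L.-H.~Lim and K.~Ye, \emph{Ubiquity of the exponent of matrix multiplication}, Proceedings of ISSAC 2020.

\bibitem{OpenAI} OpenAI, \emph{An upper bound of $9/4$ for the matrix multiplication exponent}, preprint, October 2026, github.com/openai/math.

\bibitem{RS} I.~Z.~Ruzsa and E.~Szemer\'edi, \emph{Triple systems with no six points carrying three triangles}, in: Combinatorics (Keszthely, 1976), Vol.~II, North-Holland, 1978, 939--945.

\bibitem{Sch} A.~Sch\"onhage, \emph{Partial and total matrix multiplication}, SIAM J. Comput. \textbf{10} (1981), 434--455.

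\bibitem{Sey} T.~Seynnaeve, \emph{Plethysm and fast matrix multiplication}, C. R. Math. Acad. Sci. Paris \textbf{356} (2018), 52--55.

\bibitem{Vr} P.~Vrana, \emph{Partial and weighted matrix multiplication}, preprint, 2024.

\end{thebibliography}

\end{document}
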